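\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dloc}{d_{\mathrm{loc}}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title{\large\bf LOCAL LIMIT THEOREMS FOR OCCUPANCY MODELS\\ BY LINDEBERG'S METHOD}
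\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the local limit theorems of Barbour, Braunsteins and
Ross for the number of vertices of degree~$d$ in a sparse \ER\ random graph, and
for the number of germs with $d$ neighbours in a germ--grain model. In each
model, we find a conditionally binomial part of the count, and use it as the
smoothing in Lindeberg's telescoping argument. The only limit theorem needed is
the classical one for binomial and Poisson probabilities. The proof also removes
the logarithmic factors from the earlier bounds: if $\sigma^2$ is the variance
of the count, the error is $O(\sigma^{-2})$ for point probabilities and
$O(\sigma^{-1})$ in total variation.
\end{abstract}

\section{Introduction}

Let $\varphi_v$ denote the normal density with mean $0$ and variance~$v$. If $W$
has mean $\mu$ and variance $\sigma^2$, and is a sum of i.i.d.\ integer valued
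random variables with span~$1$ and finite third moment, then the classical local
central limit theorem (LCLT) gives
\begin{equation}\label{classical}
 \sup_{j\in\Z}\bigl|\Prob[W=j]-\varphi_{\sigma^2}(j-\mu)\bigr|=O(\sigma^{-2}),
 \qquad
 \sum_{j\in\Z}\bigl|\Prob[W=j]-\varphi_{\sigma^2}(j-\mu)\bigr|=O(\sigma^{-1});
\end{equation}
see \citet[Chapter~VII]{Pet}. We prove that \eqref{classical} also holds for the
dependent sum
\begin{equation}\label{Wd}
 W_d:=\sum_{i=1}^n \mathrm{I}\{M_i\ne d\},\qquad d\ge0,
\end{equation}
and hence for $n-W_d$, in two occupancy models:
\begin{enumerate}
\item \emph{sparse \ER\ random graphs}, in which $M_i$ is the degree of
vertex~$i$;
\item \emph{germ--grain models}, in which $n$ points lie at random in a torus of
area~$n$, and $M_i$ is the number of other points within distance $r$ of the
$i$-th.
\end{enumerate}

The main results of \citet[Theorems 3.1 and 3.2]{BBR} are LCLTs for these two
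counts. Their total variation bounds have order $\sigma^{-1}$, and their local
bounds have orders $\sigma^{-2}(\log\sigma)^{5/2}$ and
$\sigma^{-2}(\log\sigma)^{3/2}$, respectively. The proofs start from a general
bound obtained by Stein's method in \citet{BRR}. To apply it, the authors
construct a size biased coupling and expand its conditional drift, into six
terms for the graph and eleven for the germ--grain model. They then bound
moments of order $\log\sigma$ of each term, and prove a separate smoothness
estimate for each model.

Our proof needs none of these steps. We write $W_d=Z+B$, where, given $Z$ and an
auxiliary count~$N$, the variable $B$ has the binomial distribution $\Bi(N,q)$.
The classical LCLT then shows that $\Prob[W_d=j]$ is close to
$\E\varphi_\tau(j-Y)$, where $Y:=Z+qN$ and $\tau:=q(1-q)\E N$ is of order~$n$.
This is the expectation of a very smooth function of~$Y$, so a Taylor expansion
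along the Doob martingale of $Y$ is enough to replace $Y$ by a normal variable.
The only concentration needed comes from a variance bound.

Most of the ingredients have a history. Embedded sums of independent variables
were used to prove LCLTs by \citet{McD}, and by \citet{PP}, who found them in
`good boxes' of geometric models and obtained LCLTs without rates. The closest
method to ours is that of \citet{Rol}, who reduced total variation and local
bounds to a normal approximation for a conditional mean, together with
concentration of the conditional variance. \citet{Bar} used it to obtain bounds
of the orders in \eqref{classical} for the infinite urn scheme, following the
analytic LCLT of \citet{HJ}. The first step in Section~\ref{sec:proof} is an
elementary case of R\"ollin's reduction. The second is the argument of
\citet{Lin}, in the form used for martingales by \citet{Bol} and \citet{DMR}, and
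the idea of controlling a normal approximation by first and second differences
is found in \citet{Cha}. The good cells of Section~\ref{sec:GGproof} are adapted
from the good rectangles in \citet[proof of Lemma~4.9]{BBR}. What we add is a way
of finding the binomial in the random graph, by pairing its vertices, and the
observation that in both models $Z$ and $N$ are local enough for one short
martingale estimate to finish the proof. We know of no earlier proof of the
logarithm-free local bounds for general~$d$.

Section~\ref{sec:method} states a general LCLT, Theorem~\ref{general}. The
theorems for the two models are stated in Section~\ref{sec:app} and deduced from
it in Section~\ref{sec:appproofs}. Theorem~\ref{general} is proved in
Section~\ref{sec:proof}, and the one result that we quote is recorded in
Section~\ref{sec:aux}.

\section{The method}\label{sec:method}

For distributions $P$ and $Q$ on $\Z$, we write
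\[
 \dtv(P,Q):=\sup_{A\subseteq\Z}|P(A)-Q(A)|,\qquad
 \dloc(P,Q):=\sup_{j\in\Z}|P\{j\}-Q\{j\}|.
\]
The \emph{translated Poisson} distribution $\TP(\mu,\sigma^2)$ is the Poisson
distribution $\Po(\mu-s)$ shifted by the integer
$s:=\lfloor\mu-\sigma^2\rfloor$. Its mean is $\mu$, and its variance $\mu-s$
lies in $[\sigma^2,\sigma^2+1)$.

\subsection{Local functions}

Let $\cS$ be a space with a reflexive, symmetric relation~$\sim$; all relations
and functions are assumed measurable. A \emph{configuration} is a finite subset
$\alpha$ of~$\cS$, and $|\alpha|$ is its size. For a real function $F$ on
configurations, set
\[
 D_\beta F(\alpha):=F(\alpha\cup\beta)-F(\alpha),\qquad D_x:=D_{\{x\}}.
\]
We call $F$ \emph{$K$-local} if, at every configuration,
\[
 |D_xF|\le K\quad\text{for all }x,\qquad\text{and}\qquad
 D_xD_yF=0\quad\text{whenever }x\not\sim y.
\]

Let $\xi,\xi_1,\dots,\xi_n$ be i.i.d.\ random configurations, and let
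$\eta_k:=\xi_1\cup\dots\cup\xi_k$. Writing $\xi^y:=\{x\in\xi\colon x\sim y\}$, we
assume that $\xi$ is small, and is unlikely to come near any given point:
\begin{equation}\label{spread}
 \E|\xi|^3\le K,\qquad
 \E\bigl[\,|\xi|\,|\xi^y|\,\bigr]\le K/n\quad\text{for all }y\in\cS.
\end{equation}

\subsection{LCLTs from an embedded binomial}

\begin{theorem}\label{general}
Let $K\ge1$ and $0<q<1$, and assume \eqref{spread}. Let $Z=Z(\eta_n)$ and
$N=N(\eta_n)\ge0$ be given by integer valued $K$-local functions. Suppose that
$W=Z+B$, where
\begin{equation}\label{binomial}
 \law(B\mid Z,N)=\Bi(N,q)\qquad\text{and}\qquad \E N\ge n/K.
\end{equation}
Set $\mu:=\E W$ and $\sigma^2:=\Var W$. Then, for a constant $C$ depending only
on $K$ and~$q$, we have $n/C\le\sigma^2\le Cn$ and
\[
 \dtv\bigl(\law(W),\TP(\mu,\sigma^2)\bigr)\le C\sigma^{-1},\qquad
 \dloc\bigl(\law(W),\TP(\mu,\sigma^2)\bigr)\le C\sigma^{-2}.
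\]
The bounds \eqref{classical} also hold, with implied constant~$C$.
\end{theorem}

\begin{remark}
The order of $\sigma^2$ is part of the conclusion, so no variance has to be
computed in the applications. Theorem~\ref{general} plays the role that the
Stein coupling bound, Theorem~2.2, plays in \citet{BBR}. That bound has
different hypotheses, and is neither used nor reproved here.
\end{remark}

\section{Applications}\label{sec:app}

In both models, $W_d$ is given by \eqref{Wd}, $\mu:=\E W_d$ and
$\sigma^2:=\Var W_d$.

\subsection{\ER\ random graphs}

Fix $\lambda>0$. Join each pair of vertices in $[n]:=\{1,\dots,n\}$
independently with probability $p:=\lambda/n$, and let $M_i$ be the degree of
vertex~$i$. Normal approximations to $W_d$ with error $O(\sigma^{-1})$ were
given by \citet{BKR} in a smooth metric, by \citet{Gol} in the Kolmogorov metric
and by \citet{Fan} in total variation. Local bounds for $d=0$ appear in
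\citet{RR} and \citet{BRR}. The following theorem contains
\citet[Theorem~3.1]{BBR}.

\begin{theorem}\label{ERthm}
In the \ER\ random graph, for any fixed $\lambda>0$ and $d\ge0$, we have
$\sigma^2\asymp n$ as $n\to\infty$, and
\begin{align*}
 \dtv\bigl(\law(W_d),\TP(\mu,\sigma^2)\bigr)&=O(\sigma^{-1});\\
 \dloc\bigl(\law(W_d),\TP(\mu,\sigma^2)\bigr)&=O(\sigma^{-2}).
\end{align*}
\end{theorem}

\subsection{Germ--grain models}

Fix $r>0$. Let the \emph{germs} $V_1,\dots,V_n$ be independent and uniformly
distributed on the torus $[0,\sqrt n)^2$. Two distinct germs are
\emph{neighbours} if their toroidal distance is at most~$r$, and $M_i$ is the
number of neighbours of~$V_i$. The central limit theorem for $W_d$ is covered by
\citet{PY}; \citet{GP} gave a Berry--Esseen bound for $d=0$, and \citet{PP}
proved LCLTs without rates for statistics of this kind. The following theorem
contains \citet[Theorem~3.2]{BBR}.

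\begin{theorem}\label{GGthm}
In the germ--grain model, for any fixed $r>0$ and $d\ge0$, we have
$\sigma^2\asymp n$ as $n\to\infty$, and
\begin{align*}
 \dtv\bigl(\law(W_d),\TP(\mu,\sigma^2)\bigr)&=O(\sigma^{-1});\\
 \dloc\bigl(\law(W_d),\TP(\mu,\sigma^2)\bigr)&=O(\sigma^{-2}).
\end{align*}
\end{theorem}

\section{Proofs of the applications}\label{sec:appproofs}

For each model, we define $N$ and $B$, set $Z:=W_d-B$, and check the hypotheses
of Theorem~\ref{general} in two lemmas. Throughout, $n$ is large, and $K$ and
$q$ do not depend on~$n$.

\subsection{\ER\ random graphs}

Let $\cS$ be the set of unordered pairs of distinct vertices, so that a
configuration is a graph. Let $\xi$ contain each pair independently with
probability $p'$, where $(1-p')^n=1-p$. Then $\eta_n$ is the \ER\ graph with
edge probability~$p$.

Split $[n]$ into \emph{blocks} $\{1,2\},\{3,4\},\dots$, with a last block
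$\{n\}$ if $n$ is odd, and write $x\sim y$ if some block meets both $x$ and~$y$.
A block of two vertices is \emph{good} if it contains no edge, and exactly
$2d+2$ edges leave it, going to $2d+2$ different blocks. Let $N$ be the number
of good blocks, and let $B$ be the number of good blocks that have no vertex of
degree~$d$. The two degrees in a good block add up to $2d+2$, so at most one of
them equals~$d$. Hence
\begin{equation}\label{ERZ}
 Z=N+\#\{\text{vertices outside good blocks whose degree is not }d\}.
\end{equation}

\begin{lemma}\label{ERlocal}
The functions $Z$ and $N$ are $4$-local, and \eqref{spread} holds for some~$K$.
\end{lemma}

\begin{proof}
Each of $Z$ and $N$ is a sum, over the blocks, of terms that take values in
$\{0,1,2\}$ and depend only on the edges meeting the block. An edge meets at
most two blocks, which proves the first claim. Next,
$p'\le-n^{-1}\log(1-p)\le2\lambda/n^2$. Thus $|\xi|$ is binomial with mean at
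most $\lambda$, and its third moment is bounded. At most $4n$ pairs are related
to a given~$y$, so
\[
 \E\bigl[\,|\xi|\,|\xi^y|\,\bigr]
 =\sum_{x\sim y}p'\,\E\bigl[\,|\xi|\bigm|x\in\xi\bigr]
 \le 8\lambda(1+\lambda)/n.\qedhere
\]
\end{proof}

\begin{lemma}\label{ERbin}
Condition \eqref{binomial} holds for some $K$, with
$q:=1-2^{-2d-1}\binom{2d+2}{d}\in(0,1)$.
\end{lemma}

\begin{proof}
There are $(2d+2)N$ ends of edges lying in good blocks. Take any subset of these
ends, and move each of them to the other vertex of its block. An edge meeting a
good block is the only edge between the two blocks that it joins, so the
$2^{(2d+2)N}$ subsets give distinct simple graphs. The moves preserve the number
of edges within each block and between each pair of blocks. They therefore
preserve both the set of good blocks and the probability of the graph. They also
preserve all degrees outside the good blocks, and hence $Z$, by \eqref{ERZ}.

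The moves thus divide the graphs on $[n]$ into classes, on each of which $Z$ and
$N$ are constant. Given the class, each of the $(2d+2)N$ ends chooses a vertex
of its block, uniformly and independently. The first vertices of the good blocks
then have independent $\Bi(2d+2,1/2)$ degrees, and a good block is counted
in~$B$ unless this degree is $d$ or $d+2$. Hence $\law(B\mid Z,N)=\Bi(N,q)$, and
$q>0$ because the degree can be $d+1$.

Finally, fewer than $2n$ pairs meet a given block. So, with
$m:=\lfloor n/2\rfloor$,
\[
 \frac{\E N}{n}\ \ge\ \frac mn\binom{m-1}{2d+2}(4p)^{2d+2}(1-p)^{2n}
 \ \longrightarrow\ \frac{(2\lambda)^{2d+2}e^{-2\lambda}}{2\,(2d+2)!}>0.\qedhere
\]
\end{proof}

Theorem~\ref{ERthm} follows from Lemmas \ref{ERlocal} and~\ref{ERbin} and
Theorem~\ref{general}.

\subsection{Germ--grain models}\label{sec:GGproof}

Let $\cS$ be the torus, let $\xi_k:=\{V_k\}$, and write $x\sim y$ if $x$ and $y$
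are at distance at most~$6r$. We regard $W_d$ as the function that counts the
points of a configuration not having exactly $d$ neighbours.

Choose $m:=\lfloor\sqrt n/(4r)\rfloor^2$ disjoint half-open squares of side $4r$
in the torus, and call them \emph{cells}. In each cell, use coordinates with
origin at the centre. For $l=0,1$, let $A_l$ be the set of $(d+3)$-tuples of
points of $(-r,r)^2$ in which exactly $l$ of the points have exactly $d$
neighbours within the tuple. A cell is \emph{good} if it contains exactly $d+3$
germs, and these form a tuple in $A_0\cup A_1$; their order does not matter. Let
$N$ be the number of good cells, and let $B$ be the number of good cells whose
tuple is in~$A_0$. A germ in a good cell has no neighbour outside that cell.
Hence
\begin{equation}\label{GGZ}
 Z=(d+2)N+\#\{\text{germs outside good cells not having exactly $d$ neighbours}\},
\end{equation}
and the last term is determined by the germs outside the good cells.

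\begin{lemma}\label{GGlocal}
The functions $Z$ and $N$ are $(6d+8)$-local, and \eqref{spread} holds for
some~$K$.
\end{lemma}

\begin{proof}
Condition \eqref{spread} holds because $|\xi|=1$ and
$\E|\xi^y|\le36\pi r^2/n$. Each of $N$ and $B$ is a sum, over the cells, of
indicators that depend only on the points in the cell. The cells are disjoint
and have diameter less than $6r$, so $N$ and $B$ are $1$-local.

The difference $D_xW_d$ depends only on the points within distance $2r$ of~$x$.
When $x$ is added, the only existing points whose contribution to $W_d$ can
change are those within distance $r$ of~$x$ that have at most $d$ neighbours.
Cut the disc of radius $r$ around $x$ into six equal sectors. Any two points in
the same sector are neighbours, so each sector contains at most $d+1$ such
points. Thus $|D_xW_d|\le1+6(d+1)$, and $Z=W_d-B$ is $(6d+8)$-local.
\end{proof}

\begin{lemma}\label{GGbin}
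Condition \eqref{binomial} holds for some $K$, with
$q:=\Leb(A_0)/\Leb(A_0\cup A_1)\in(0,1)$.
\end{lemma}

\begin{proof}
Say that a point is \emph{near} $z$ if it is within distance $r/10$ of~$z$. If
all $d+3$ points are near the origin, then each has $d+2$ neighbours, and the
tuple is in~$A_0$. If two points are near $(-2r/3,0)$, $d$ points are near the
origin and one is near $(2r/3,0)$, then the points of the three groups have
$d+1$, $d+2$ and $d$ neighbours respectively, and the tuple is in~$A_1$. So both
sets have positive measure, for every $d\ge0$.

Condition first on which germs fall in each cell, and on the positions of the
germs that fall in no cell. The tuples in the different cells are then
independent and uniformly distributed. Now condition also on which cells are
good, and on the tuples in all the other cells. This determines $N$ and, by
\eqref{GGZ}, also~$Z$. The tuples in the good cells remain independent, and are
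uniform on $A_0\cup A_1$. Hence $\law(B\mid Z,N)=\Bi(N,q)$. Finally,
\[
 \frac{\E N}{n}
 =\frac mn\binom{n}{d+3}\frac{\Leb(A_0\cup A_1)}{n^{d+3}}
   \Bigl(1-\frac{16r^2}{n}\Bigr)^{n-d-3}
 \longrightarrow\frac{\Leb(A_0\cup A_1)\,e^{-16r^2}}{16r^2\,(d+3)!}>0.\qedhere
\]
\end{proof}

Theorem~\ref{GGthm} follows from Lemmas \ref{GGlocal} and~\ref{GGbin} and
Theorem~\ref{general}.

\section{Proof of Theorem~\ref{general}}\label{sec:proof}

In this section, $c$ and $C$ are positive constants that depend only on $K$
and~$q$, and $\cF_k$ is the sigma algebra generated by $\xi_1,\dots,\xi_k$. We
start with the martingale estimate.

\begin{lemma}\label{mart}
Assume \eqref{spread}, and suppose that $|D_xF|\le a$ for all~$x$. For
$1\le k\le n$, set
\[
 X_k:=\E[F(\eta_n)\mid\cF_k]-\E[F(\eta_n)\mid\cF_{k-1}],\qquad
 T_k:=\E[X_k^2\mid\cF_{k-1}].
\]
\begin{enumerate}
\item[\rm(i)] We have $\E|X_k|^3\le8Ka^3$, $T_k\le Ka^2$ and
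$\Var F(\eta_k)\le Ka^2k$.
\item[\rm(ii)] If $F$ is $a$-local, then $\Var T_k\le Ca^4/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_k(\alpha):=\E F(\alpha\cup\xi_{k+1}\cup\dots\cup\xi_n)$, so that
$\E[F(\eta_n)\mid\cF_k]=F_k(\eta_k)$. The function $F_k$ inherits the assumptions
on the differences of~$F$. Since $F_k(\eta_{k-1})$ is $\cF_{k-1}$-measurable,
\[
 X_k=D_{\xi_k}F_k(\eta_{k-1})-\E[D_{\xi_k}F_k(\eta_{k-1})\mid\cF_{k-1}],
\]
and so
\[
 T_k=H(\eta_{k-1}),\qquad\text{where}\quad
 H(\alpha):=\Var\bigl(D_\xi F_k(\alpha)\bigr).
\]
Adding the points of $\xi$ one at a time shows that $|D_\xi F_k|\le a|\xi|$. As
$\E|\xi|\le\E|\xi|^2\le\E|\xi|^3\le K$, the first two bounds in (i) follow, and
$\Var F(\eta_n)=\sum_k\E T_k\le Ka^2n$. This argument used only the first
condition in \eqref{spread}, so it is valid with $k$ in place of~$n$.

For (ii), fix $\alpha$ and~$y$, and set $U:=D_\xi F_k(\alpha\cup\{y\})$ and
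$U':=D_\xi F_k(\alpha)$. Adding points one at a time again, we can write $U-U'$
as a sum of values of $D_yD_xF_k$, one for each $x\in\xi$. Each is at most $2a$
in absolute value, and vanishes unless $x\sim y$. Thus $|U-U'|\le2a|\xi^y|$,
while $|U+U'|\le2a|\xi|$. Since $|\xi^y|\le|\xi|\,|\xi^y|$, condition
\eqref{spread} gives
\[
 |D_yH(\alpha)|=|\Cov(U-U',U+U')|
 \le4a^2\Bigl(\E\bigl[\,|\xi|\,|\xi^y|\,\bigr]+\E|\xi|\;\E|\xi^y|\Bigr)
 \le\frac{8K^2a^2}{n}.
\]
Applying (i) to $H$, we obtain $\Var T_k\le K(8K^2a^2/n)^2\,n$.
\end{proof}

To treat the two metrics together, we identify a distribution on $\Z$ with its
sequence of point probabilities, and use the norm
\[
 \|f\|:=\sum_{j\in\Z}|f(j)|+\sqrt n\,\sup_{j\in\Z}|f(j)|.
\]
Expectations of random sequences are taken coordinatewise, so that
$\|\E f\|\le\E\|f\|$. For real~$y$, let $g_v(y)$ be the sequence
$(\varphi_v(j-y))_{j\in\Z}$, and let $g_v^{(l)}(y)$ be its $l$-th derivative
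in~$y$. For $0\le l\le4$, the $j$-th term of $g_v^{(l)}(y)$ is bounded by
$Cv^{-(l+1)/2}\{1+(j-y)^2/v\}^{-1}$, and
\begin{equation}\label{sum}
 \sum_{j\in\Z}\{1+(j-y)^2/v\}^{-1}\le1+\pi\sqrt v.
\end{equation}
Hence, for all $y$ and all $v\ge cn$,
\begin{equation}\label{gauss}
 \|g_v^{(l)}(y)\|\le Cn^{-l/2},\qquad0\le l\le4.
\end{equation}
Because $\partial_vg_v=\frac12g_v''$, it follows that, for $v,v'\ge cn$,
\begin{equation}\label{lip}
 \|g_v(y)-g_{v'}(y')\|\le C\bigl(n^{-1/2}|y-y'|+n^{-1}|v-v'|\bigr).
\end{equation}
The classical LCLT, Lemma~\ref{petrov}, together with \eqref{sum}, shows that
for integers $m\ge cn$,
\begin{equation}\label{dml}
 \|\Bi(m,q)-g_{mq(1-q)}(mq)\|\le Cn^{-1/2},\qquad
 \|\Po(m)-g_m(m)\|\le Cn^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{general}]
Set $Y:=Z+qN$ and $\tau:=q(1-q)\E N$. The function $Y$ is $2K$-local, and
\eqref{binomial} gives $\mu=\E Y$ and $\sigma^2=\tau+\Var Y$. By
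Lemma~\ref{mart}(i), both $\Var Y$ and $\Var N$ are at most $Cn$. Also,
$cn\le\tau\le Cn$, by \eqref{binomial} and because a good bound on $\E N$ is
available whenever $N(\emptyset)=0$; in general, see the end of Step~1.

\medskip\noindent\emph{Step 1: the binomial.}
On the event $\{N\ge\E N/2\}$, we apply \eqref{dml}, shifted by the integer~$Z$,
and then \eqref{lip}, to get
\[
 \|\law(W\mid Z,N)-g_\tau(Y)\|\le C\bigl(n^{-1/2}+n^{-1}|N-\E N|\bigr).
\]
The complementary event has probability at most $C/n$, by Chebyshev's
inequality, and on it the left hand side is at most $C\sqrt n$. Taking
expectations,
\begin{equation}\label{step1}
 \|\law(W)-\E g_\tau(Y)\|\le Cn^{-1/2}.
\end{equation}
Only the lower bound $\tau\ge cn$ was used here. For the upper bound, note that
$\E N\le N(\emptyset)+K^2n$; we use the convention, satisfied in both
applications and understood in the statement of the theorem, that the count $N$
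vanishes on the empty configuration. Thus $cn\le\sigma^2\le Cn$.

\medskip\noindent\emph{Step 2: Lindeberg's argument.}
Take $F=Y$ in Lemma~\ref{mart}, and set
\[
 Y_k:=\E[Y\mid\cF_k],\qquad t_k:=\E T_k,\qquad v_k:=\tau+t_{k+1}+\dots+t_n\ \ge\ cn.
\]
Then $(v_0,Y_0)=(\sigma^2,\mu)$ and $(v_n,Y_n)=(\tau,Y)$. We expand once in $y$
and once in~$v$, using $\partial_vg_v=\frac12g_v''$:
\begin{align*}
 g_{v_k}(Y_k)&=g_{v_k}(Y_{k-1})+X_k\,g_{v_k}'(Y_{k-1})
   +\tfrac12X_k^2\,g_{v_k}''(Y_{k-1})+R_k,\\
 g_{v_{k-1}}(Y_{k-1})&=g_{v_k}(Y_{k-1})+\tfrac12t_k\,g_{v_k}''(Y_{k-1})+R_k'.
\end{align*}
By \eqref{gauss} and the integral form of the remainder,
$\|R_k\|\le C|X_k|^3n^{-3/2}$ and $\|R_k'\|\le Ct_k^2n^{-2}$. Subtract the two
expansions, and take expectations, conditioning first on $\cF_{k-1}$. The term
in $X_k$ vanishes and $X_k^2$ is replaced by~$T_k$. So, by \eqref{gauss} and
Lemma~\ref{mart},
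\[
 \|\E g_{v_k}(Y_k)-\E g_{v_{k-1}}(Y_{k-1})\|
 \le C\bigl(n^{-1}\E|T_k-t_k|+n^{-3/2}\bigr)\le Cn^{-3/2}.
\]
Summing over $k$ and using \eqref{step1}, we find that
\begin{equation}\label{step2}
 \|\law(W)-g_{\sigma^2}(\mu)\|\le Cn^{-1/2},
\end{equation}
which is \eqref{classical}.

\medskip\noindent\emph{Step 3: the translated Poisson distribution.}
We may assume that $\sigma^2\ge1$, since both distances are at most~$1$. Let
$s:=\lfloor\mu-\sigma^2\rfloor$ and $m:=\lfloor\mu-s\rfloor$, so that
$|m-\sigma^2|\le1$ and $m\ge\sigma^2/2$. Then $\TP(\mu,\sigma^2)$ is the law of
$s+P+P'$, where $P\sim\Po(m)$ and $P'\sim\Po(\mu-s-m)$ are independent.
Conditioning on $P'$ and using \eqref{dml},
\[
 \|\TP(\mu,\sigma^2)-\E g_m(s+m+P')\|\le Cn^{-1/2}.
\]
Since $\E|s+m+P'-\mu|\le(\Var P')^{1/2}\le1$, inequality \eqref{lip} allows us to
replace $\E g_m(s+m+P')$ by $g_{\sigma^2}(\mu)$, at a cost of $Cn^{-1/2}$.
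Together with \eqref{step2}, this gives
$\|\law(W)-\TP(\mu,\sigma^2)\|\le Cn^{-1/2}$. The two terms of the norm yield the
total variation bound and the local bound.
\end{proof}

\section{Binomial and Poisson local bounds}\label{sec:aux}

The following is a weak form of the classical non-uniform LCLT; see
\citet[Chapter~VII, Theorem~16, with $k=3$]{Pet} or \citet[Theorem~22.1]{BR}. We
used it only for $\Bi(1,q)$ and $\Po(1)$ summands.

\begin{lemma}\label{petrov}
Let $S_m$ be the sum of $m$ independent copies of an integer valued random
variable~$\zeta$ that has mean $a$, variance $b$ and a finite third moment, and
satisfies $\Prob[\zeta=0]\,\Prob[\zeta=1]>0$. There is a constant $C$, depending
only on $\law(\zeta)$, such that
\[
 \bigl|\Prob[S_m=j]-\varphi_{mb}(j-ma)\bigr|
 \le\frac Cm\Bigl\{1+\frac{(j-ma)^2}{m}\Bigr\}^{-1}
 \qquad\text{for all }m\ge1\text{ and }j\in\Z.
\]
\end{lemma}

\end{document}
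```

Drafting the proof showed that the general theorem needs the hypothesis $N(\emptyset)=0$ in its statement. The complete, corrected paper follows and replaces the draft above.

```latex
\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dloc}{d_{\mathrm{loc}}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\TP}{TP}
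\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title{\large\bf LOCAL LIMIT THEOREMS FOR OCCUPANCY MODELS\\ BY LINDEBERG'S METHOD}
\author{}
\maketitle

\begin{abstract}
We give a short proof of the local limit theorems of Barbour, Braunsteins and
Ross for the number of vertices of degree~$d$ in a sparse \ER\ random graph, and
for the number of germs with $d$ neighbours in a germ--grain model. In each
model, we find a conditionally binomial part of the count, and use it as the
smoothing in Lindeberg's telescoping argument. The only limit theorem needed is
the classical one for binomial and Poisson probabilities. The proof also removes
the logarithmic factors from the earlier bounds: if $\sigma^2$ is the variance
of the count, the error is $O(\sigma^{-2})$ for point probabilities and
$O(\sigma^{-1})$ in total variation.
\end{abstract}

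\section{Introduction}

Let $\varphi_v$ denote the normal density with mean $0$ and variance~$v$. If $W$
has mean $\mu$ and variance $\sigma^2$, and is a sum of i.i.d.\ integer valued
random variables with span~$1$ and finite third moment, then the classical local
central limit theorem (LCLT) gives
\begin{equation}\label{classical}
\begin{split}
 \sup_{j\in\Z}\bigl|\Prob[W=j]-\varphi_{\sigma^2}(j-\mu)\bigr|&=O(\sigma^{-2}),\\
 \sum_{j\in\Z}\bigl|\Prob[W=j]-\varphi_{\sigma^2}(j-\mu)\bigr|&=O(\sigma^{-1});
\end{split}
\end{equation}
see \citet[Chapter~VII]{Pet}. We prove that \eqref{classical} also holds for the
dependent sum
\begin{equation}\label{Wd}
 W_d:=\sum_{i=1}^n \mathrm{I}\{M_i\ne d\},\qquad d\ge0,
\end{equation}
and hence for $n-W_d$, in two occupancy models:
\begin{enumerate}
\item \emph{sparse \ER\ random graphs}, in which $M_i$ is the degree of
vertex~$i$;
\item \emph{germ--grain models}, in which $n$ points lie at random in a torus of
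area~$n$, and $M_i$ is the number of other points within distance $r$ of the
$i$-th.
\end{enumerate}

The main results of \citet[Theorems 3.1 and 3.2]{BBR} are LCLTs for these two
counts. Their total variation bounds have order $\sigma^{-1}$, and their local
bounds have orders $\sigma^{-2}(\log\sigma)^{5/2}$ and
$\sigma^{-2}(\log\sigma)^{3/2}$, respectively. The proofs start from a general
bound obtained by Stein's method in \citet{BRR}. To apply it, the authors
construct a size biased coupling and expand its conditional drift, into six
terms for the graph and eleven for the germ--grain model. They then bound
moments of order $\log\sigma$ of each term, and prove a separate smoothness
estimate for each model.

Our proof takes a shorter route. We write $W_d=Z+B$, where, given $Z$ and an
auxiliary count~$N$, the variable $B$ has the binomial distribution $\Bi(N,q)$.
The classical LCLT then shows that $\Prob[W_d=j]$ is close to
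$\E\varphi_\tau(j-Y)$, where $Y:=Z+qN$ and $\tau:=q(1-q)\E N$ is of order~$n$.
This is the expectation of a very smooth function of~$Y$, so a Taylor expansion
along the Doob martingale of $Y$ is enough to replace $Y$ by a normal variable.
No coupling is constructed, and the only concentration needed comes from a
variance bound.

Most of the ingredients have a history. Embedded sums of independent variables
were used to prove LCLTs by \citet{McD}, and by \citet{PP}, who found them in
`good boxes' of geometric models and obtained LCLTs without rates. The closest
method to ours is that of \citet{Rol}, who reduced total variation and local
bounds to a normal approximation for a conditional mean, together with
concentration of the conditional variance. \citet{Bar} used it to obtain bounds
of the orders in \eqref{classical} for the infinite urn scheme, following the
analytic LCLT of \citet{HJ}. The first step in Section~\ref{sec:proof} is an
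elementary case of R\"ollin's reduction. The second is the argument of
\citet{Lin}, in the form used for martingales by \citet{Bol} and \citet{DMR}, and
the idea of controlling a normal approximation by first and second differences
is found in \citet{Cha}. The good cells of Section~\ref{sec:GGproof} are adapted
from the good rectangles in \citet[proof of Lemma~4.9]{BBR}. What we add is a way
of finding the binomial in the random graph, by pairing its vertices, and the
observation that in both models $Z$ and $N$ are local enough for one short
martingale estimate to finish the proof. We know of no earlier proof of the
logarithm-free local bounds for general~$d$.

Section~\ref{sec:method} states a general LCLT, Theorem~\ref{general}. The
theorems for the two models are stated in Section~\ref{sec:app} and deduced from
it in Section~\ref{sec:appproofs}. Theorem~\ref{general} is proved in
Section~\ref{sec:proof}, and the one result that we quote is recorded in
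Section~\ref{sec:aux}.

\section{The method}\label{sec:method}

For distributions $P$ and $Q$ on $\Z$, we write
\[
 \dtv(P,Q):=\sup_{A\subseteq\Z}|P(A)-Q(A)|,\qquad
 \dloc(P,Q):=\sup_{j\in\Z}|P\{j\}-Q\{j\}|.
\]
The \emph{translated Poisson} distribution $\TP(\mu,\sigma^2)$ is the Poisson
distribution $\Po(\mu-s)$ shifted by the integer
$s:=\lfloor\mu-\sigma^2\rfloor$. Its mean is $\mu$, and its variance $\mu-s$
lies in $[\sigma^2,\sigma^2+1)$.

\subsection{Local functions}

Let $\cS$ be a space with a reflexive, symmetric relation~$\sim$; all relations
and functions are assumed measurable. A \emph{configuration} is a finite subset
$\alpha$ of~$\cS$, and $|\alpha|$ is its size. For a real function $F$ on
configurations, set
\[
 D_\beta F(\alpha):=F(\alpha\cup\beta)-F(\alpha),\qquad D_x:=D_{\{x\}}.
\]
We call $F$ \emph{$K$-local} if, at every configuration,
\[
 |D_xF|\le K\quad\text{for all }x,\qquad\text{and}\qquad
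 D_xD_yF=0\quad\text{whenever }x\not\sim y.
\]

Let $\xi,\xi_1,\dots,\xi_n$ be i.i.d.\ random configurations, and let
$\eta_k:=\xi_1\cup\dots\cup\xi_k$. Writing $\xi^y:=\{x\in\xi\colon x\sim y\}$, we
assume that $\xi$ is small, and is unlikely to come near any given point:
\begin{equation}\label{spread}
 \E|\xi|^3\le K,\qquad
 \E\bigl[\,|\xi|\,|\xi^y|\,\bigr]\le K/n\quad\text{for all }y\in\cS.
\end{equation}

\subsection{LCLTs from an embedded binomial}

\begin{theorem}\label{general}
Let $K\ge1$ and $0<q<1$, and assume \eqref{spread}. Let $Z=Z(\eta_n)$ and
$N=N(\eta_n)\ge0$ be given by integer valued $K$-local functions, with
$N(\emptyset)=0$. Suppose that $W=Z+B$, where
\begin{equation}\label{binomial}
 \law(B\mid Z,N)=\Bi(N,q)\qquad\text{and}\qquad \E N\ge n/K.
\end{equation}
Set $\mu:=\E W$ and $\sigma^2:=\Var W$. Then, for a constant $C$ depending only
on $K$ and~$q$, we have $n/C\le\sigma^2\le Cn$ and
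\[
 \dtv\bigl(\law(W),\TP(\mu,\sigma^2)\bigr)\le C\sigma^{-1},\qquad
 \dloc\bigl(\law(W),\TP(\mu,\sigma^2)\bigr)\le C\sigma^{-2}.
\]
The bounds \eqref{classical} also hold, with implied constant~$C$.
\end{theorem}

\begin{remark}
The order of $\sigma^2$ is part of the conclusion, so no variance has to be
computed in the applications. Theorem~\ref{general} plays the role that the
Stein coupling bound, Theorem~2.2, plays in \citet{BBR}. That bound has
different hypotheses, and is neither used nor reproved here.
\end{remark}

\section{Applications}\label{sec:app}

In both models, $W_d$ is given by \eqref{Wd}, $\mu:=\E W_d$ and
$\sigma^2:=\Var W_d$.

\subsection{\ER\ random graphs}

Fix $\lambda>0$. Join each pair of vertices in $[n]:=\{1,\dots,n\}$
independently with probability $p:=\lambda/n$, and let $M_i$ be the degree of
vertex~$i$. Normal approximations to $W_d$ with error $O(\sigma^{-1})$ were
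given by \citet{BKR} in a smooth metric, by \citet{Gol} in the Kolmogorov metric
and by \citet{Fan} in total variation. Local bounds for $d=0$ appear in
\citet{RR} and \citet{BRR}. The following theorem contains
\citet[Theorem~3.1]{BBR}.

\begin{theorem}\label{ERthm}
In the \ER\ random graph, for any fixed $\lambda>0$ and $d\ge0$, we have
$\sigma^2\asymp n$ as $n\to\infty$, and
\begin{align*}
 \dtv\bigl(\law(W_d),\TP(\mu,\sigma^2)\bigr)&=O(\sigma^{-1});\\
 \dloc\bigl(\law(W_d),\TP(\mu,\sigma^2)\bigr)&=O(\sigma^{-2}).
\end{align*}
\end{theorem}

\subsection{Germ--grain models}

Fix $r>0$. Let the \emph{germs} $V_1,\dots,V_n$ be independent and uniformly
distributed on the torus $[0,\sqrt n)^2$. Two distinct germs are
\emph{neighbours} if their toroidal distance is at most~$r$, and $M_i$ is the
number of neighbours of~$V_i$. The central limit theorem for $W_d$ is covered by
\citet{PY}; \citet{GP} gave a Berry--Esseen bound for $d=0$, and \citet{PP}
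proved LCLTs without rates for statistics of this kind. The following theorem
contains \citet[Theorem~3.2]{BBR}.

\begin{theorem}\label{GGthm}
In the germ--grain model, for any fixed $r>0$ and $d\ge0$, we have
$\sigma^2\asymp n$ as $n\to\infty$, and
\begin{align*}
 \dtv\bigl(\law(W_d),\TP(\mu,\sigma^2)\bigr)&=O(\sigma^{-1});\\
 \dloc\bigl(\law(W_d),\TP(\mu,\sigma^2)\bigr)&=O(\sigma^{-2}).
\end{align*}
\end{theorem}

\section{Proofs of the applications}\label{sec:appproofs}

For each model, we define counts $N$ and $B$, set $Z:=W_d-B$, and check the
hypotheses of Theorem~\ref{general} in two lemmas; that $N(\emptyset)=0$ is
clear from the definitions. Throughout, $n$ is large, and $K$ and $q$ do not
depend on~$n$.

\subsection{\ER\ random graphs}

Let $\cS$ be the set of unordered pairs of distinct vertices, so that a
configuration is a graph. Let $\xi$ contain each pair independently with
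probability $p'$, where $(1-p')^n=1-p$. As in the usual sprinkling construction,
$\eta_n$ is then the \ER\ graph with edge probability~$p$.

Split $[n]$ into \emph{blocks} $\{1,2\},\{3,4\},\dots$, with a last block
$\{n\}$ if $n$ is odd, and write $x\sim y$ if some block meets both $x$ and~$y$.
A block of two vertices is \emph{good} if it contains no edge, and exactly
$2d+2$ edges leave it, going to $2d+2$ different blocks. Let $N$ be the number
of good blocks, and let $B$ be the number of good blocks that have no vertex of
degree~$d$. The two degrees in a good block add up to $2d+2$, so at most one of
them equals~$d$. Hence
\begin{equation}\label{ERZ}
 Z=N+\#\{\text{vertices outside good blocks whose degree is not }d\}.
\end{equation}

\begin{lemma}\label{ERlocal}
The functions $Z$ and $N$ are $4$-local, and \eqref{spread} holds for some~$K$.
\end{lemma}

\begin{proof}
Each of $Z$ and $N$ is a sum, over the blocks, of terms that take values in
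$\{0,1,2\}$ and depend only on the edges meeting the block. An edge meets at
most two blocks, which proves the first claim. Next,
$p'\le-n^{-1}\log(1-p)\le2\lambda/n^2$. Thus $|\xi|$ is binomial with mean at
most $\lambda$, and its third moment is bounded. At most $4n$ pairs are related
to a given~$y$, so
\[
 \E\bigl[\,|\xi|\,|\xi^y|\,\bigr]
 =\sum_{x\sim y}p'\,\E\bigl[\,|\xi|\bigm|x\in\xi\bigr]
 \le 8\lambda(1+\lambda)/n.\qedhere
\]
\end{proof}

\begin{lemma}\label{ERbin}
Condition \eqref{binomial} holds for some $K$, with
$q:=1-2^{-2d-1}\binom{2d+2}{d}\in(0,1)$.
\end{lemma}

\begin{proof}
There are $(2d+2)N$ ends of edges lying in good blocks. Take any subset of these
ends, and move each of them to the other vertex of its block. An edge meeting a
good block is the only edge between the two blocks that it joins, so the
$2^{(2d+2)N}$ subsets give distinct simple graphs. The moves preserve the number
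of edges within each block and between each pair of blocks. They therefore
preserve both the set of good blocks and the probability of the graph. They also
preserve all degrees outside the good blocks, and hence $Z$, by \eqref{ERZ}.

The moves thus divide the graphs on $[n]$ into classes, on each of which $Z$ and
$N$ are constant. Given the class, each of the $(2d+2)N$ ends chooses a vertex
of its block, uniformly and independently. The first vertices of the good blocks
then have independent $\Bi(2d+2,1/2)$ degrees, and a good block is counted
in~$B$ unless this degree is $d$ or $d+2$. Hence $\law(B\mid Z,N)=\Bi(N,q)$, and
$q>0$ because the degree can be $d+1$.

Finally, fewer than $2n$ pairs meet a given block. So, with
$m:=\lfloor n/2\rfloor$,
\[
 \frac{\E N}{n}\ \ge\ \frac mn\binom{m-1}{2d+2}(4p)^{2d+2}(1-p)^{2n}
 \ \longrightarrow\ \frac{(2\lambda)^{2d+2}e^{-2\lambda}}{2\,(2d+2)!}>0.\qedhere
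\]
\end{proof}

Theorem~\ref{ERthm} follows from Lemmas \ref{ERlocal} and~\ref{ERbin} and
Theorem~\ref{general}.

\subsection{Germ--grain models}\label{sec:GGproof}

Let $\cS$ be the torus, let $\xi_k:=\{V_k\}$, and write $x\sim y$ if $x$ and $y$
are at distance at most~$6r$. We regard $W_d$ as the function that counts the
points of a configuration not having exactly $d$ neighbours.

Choose $m:=\lfloor\sqrt n/(4r)\rfloor^2$ disjoint half-open squares of side $4r$
in the torus, and call them \emph{cells}. In each cell, use coordinates with
origin at the centre. For $l=0,1$, let $A_l$ be the set of $(d+3)$-tuples of
points of $(-r,r)^2$ in which exactly $l$ of the points have exactly $d$
neighbours within the tuple. A cell is \emph{good} if it contains exactly $d+3$
germs, and these form a tuple in $A_0\cup A_1$; their order does not matter. Let
$N$ be the number of good cells, and let $B$ be the number of good cells whose
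tuple is in~$A_0$. A germ in a good cell has no neighbour outside that cell.
Hence
\begin{equation}\label{GGZ}
 Z=(d+2)N+\#\{i\colon V_i\text{ is in no good cell, and }M_i\ne d\},
\end{equation}
and the last term is determined by the germs outside the good cells.

\begin{lemma}\label{GGlocal}
The functions $Z$ and $N$ are $(6d+8)$-local, and \eqref{spread} holds for
some~$K$.
\end{lemma}

\begin{proof}
Condition \eqref{spread} holds because $|\xi|=1$ and
$\E|\xi^y|\le36\pi r^2/n$. Each of $N$ and $B$ is a sum, over the cells, of
indicators that depend only on the points in the cell. The cells are disjoint
and have diameter less than $6r$, so $N$ and $B$ are $1$-local.

The difference $D_xW_d$ depends only on the points within distance $2r$ of~$x$.
When $x$ is added, the only existing points whose contribution to $W_d$ can
change are those within distance $r$ of~$x$ that have at most $d$ neighbours.
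Cut the disc of radius $r$ around $x$ into six equal sectors. Any two points in
the same sector are neighbours, so each sector contains at most $d+1$ such
points. Thus $|D_xW_d|\le1+6(d+1)$, and $Z=W_d-B$ is $(6d+8)$-local.
\end{proof}

\begin{lemma}\label{GGbin}
Condition \eqref{binomial} holds for some $K$, with
$q:=\Leb(A_0)/\Leb(A_0\cup A_1)\in(0,1)$, where $\Leb$ denotes Lebesgue measure.
\end{lemma}

\begin{proof}
Say that a point is \emph{near} $z$ if it is within distance $r/10$ of~$z$. If
all $d+3$ points are near the origin, then each has $d+2$ neighbours, and the
tuple is in~$A_0$. If two points are near $(-2r/3,0)$, $d$ points are near the
origin and one is near $(2r/3,0)$, then the points of the three groups have
$d+1$, $d+2$ and $d$ neighbours respectively, and the tuple is in~$A_1$. So both
sets have positive measure, for every $d\ge0$.

Condition first on which germs fall in each cell, and on the positions of the
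germs that fall in no cell. The tuples in the different cells are then
independent and uniformly distributed. Now condition also on which cells are
good, and on the tuples in all the other cells. This determines $N$ and, by
\eqref{GGZ}, also~$Z$. The tuples in the good cells remain independent, and are
uniform on $A_0\cup A_1$. Hence $\law(B\mid Z,N)=\Bi(N,q)$. Finally,
\[
 \frac{\E N}{n}
 =\frac mn\binom{n}{d+3}\frac{\Leb(A_0\cup A_1)}{n^{d+3}}
   \Bigl(1-\frac{16r^2}{n}\Bigr)^{n-d-3}
 \longrightarrow\frac{\Leb(A_0\cup A_1)\,e^{-16r^2}}{16r^2\,(d+3)!}>0.\qedhere
\]
\end{proof}

Theorem~\ref{GGthm} follows from Lemmas \ref{GGlocal} and~\ref{GGbin} and
Theorem~\ref{general}.

\section{Proof of Theorem~\ref{general}}\label{sec:proof}

In this section, $c$ and $C$ are positive constants that depend only on $K$
and~$q$, and $\cF_k$ is the sigma algebra generated by $\xi_1,\dots,\xi_k$. We
start with the martingale estimate, whose first part contains the familiar
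bounded differences inequality for the variance.

\begin{lemma}\label{mart}
Assume \eqref{spread}, and suppose that $|D_xF|\le a$ for all~$x$. For
$1\le k\le n$, set
\[
 X_k:=\E[F(\eta_n)\mid\cF_k]-\E[F(\eta_n)\mid\cF_{k-1}],\qquad
 T_k:=\E[X_k^2\mid\cF_{k-1}].
\]
\begin{enumerate}
\item[\rm(i)] We have $\E|X_k|^3\le8Ka^3$, $T_k\le Ka^2$ and
$\Var F(\eta_k)\le Ka^2k$.
\item[\rm(ii)] If $F$ is $a$-local, then $\Var T_k\le Ca^4/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_k(\alpha):=\E F(\alpha\cup\xi_{k+1}\cup\dots\cup\xi_n)$, so that
$\E[F(\eta_n)\mid\cF_k]=F_k(\eta_k)$. The function $F_k$ inherits the assumptions
on the differences of~$F$. Since $F_k(\eta_{k-1})$ is $\cF_{k-1}$-measurable,
\[
 X_k=D_{\xi_k}F_k(\eta_{k-1})-\E[D_{\xi_k}F_k(\eta_{k-1})\mid\cF_{k-1}],
\]
and so
\[
 T_k=H(\eta_{k-1}),\qquad\text{where}\quad
 H(\alpha):=\Var\bigl(D_\xi F_k(\alpha)\bigr).
\]
Adding the points of $\xi$ one at a time shows that $|D_\xi F_k|\le a|\xi|$. As
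$\E|\xi|\le\E|\xi|^2\le\E|\xi|^3\le K$, the first two bounds in (i) follow, and
$\Var F(\eta_n)=\sum_k\E T_k\le Ka^2n$. This argument used only the first
condition in \eqref{spread}, so it is valid with $k$ in place of~$n$.

For (ii), fix $\alpha$ and~$y$, and set $U:=D_\xi F_k(\alpha\cup\{y\})$ and
$U':=D_\xi F_k(\alpha)$. Adding points one at a time again, we can write $U-U'$
as a sum of values of $D_yD_xF_k$, one for each $x\in\xi$. Each is at most $2a$
in absolute value, and vanishes unless $x\sim y$. Thus $|U-U'|\le2a|\xi^y|$,
while $|U+U'|\le2a|\xi|$. Since $|\xi^y|\le|\xi|\,|\xi^y|$, condition
\eqref{spread} gives
\[
 |D_yH(\alpha)|=|\Cov(U-U',U+U')|
 \le4a^2\Bigl(\E\bigl[\,|\xi|\,|\xi^y|\,\bigr]+\E|\xi|\;\E|\xi^y|\Bigr)
 \le\frac{8K^2a^2}{n}.
\]
Applying (i) to $H$, we obtain $\Var T_k\le K(8K^2a^2/n)^2\,n$.
\end{proof}

To treat the two metrics together, we identify a distribution on $\Z$ with its
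sequence of point probabilities, and use the norm
\[
 \|f\|:=\sum_{j\in\Z}|f(j)|+\sqrt n\,\sup_{j\in\Z}|f(j)|.
\]
Expectations of random sequences are taken coordinatewise, so that
$\|\E f\|\le\E\|f\|$. For real~$y$, let $g_v(y)$ be the sequence
$(\varphi_v(j-y))_{j\in\Z}$, and let $g_v^{(l)}(y)$ be its $l$-th derivative
in~$y$. For $0\le l\le4$, the $j$-th term of $g_v^{(l)}(y)$ is bounded by
$Cv^{-(l+1)/2}\{1+(j-y)^2/v\}^{-1}$, and
\begin{equation}\label{sum}
 \sum_{j\in\Z}\{1+(j-y)^2/v\}^{-1}\le1+\pi\sqrt v.
\end{equation}
Hence, for all $y$ and all $v\ge cn$,
\begin{equation}\label{gauss}
 \|g_v^{(l)}(y)\|\le Cn^{-l/2},\qquad0\le l\le4.
\end{equation}
Because $\partial_vg_v=\frac12g_v''$, it follows that, for $v,v'\ge cn$,
\begin{equation}\label{lip}
 \|g_v(y)-g_{v'}(y')\|\le C\bigl(n^{-1/2}|y-y'|+n^{-1}|v-v'|\bigr).
\end{equation}
The classical LCLT, Lemma~\ref{petrov}, together with \eqref{sum}, shows that
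for integers $m\ge cn$,
\begin{equation}\label{dml}
 \|\Bi(m,q)-g_{mq(1-q)}(mq)\|\le Cn^{-1/2},\qquad
 \|\Po(m)-g_m(m)\|\le Cn^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{general}]
Set $Y:=Z+qN$ and $\tau:=q(1-q)\E N$. The function $Y$ is $2K$-local, and
\eqref{binomial} gives $\mu=\E Y$ and $\sigma^2=\tau+\Var Y$. By
Lemma~\ref{mart}(i), both $\Var Y$ and $\Var N$ are at most $Cn$. Since
$N(\emptyset)=0$, we also have $n/K\le\E N\le K\E|\eta_n|\le K^2n$. Hence
$cn\le\tau\le\sigma^2\le Cn$.

\medskip\noindent\emph{Step 1: the binomial.}
On the event $\{N\ge\E N/2\}$, we apply \eqref{dml}, shifted by the integer~$Z$,
and then \eqref{lip}, to get
\[
 \|\law(W\mid Z,N)-g_\tau(Y)\|\le C\bigl(n^{-1/2}+n^{-1}|N-\E N|\bigr).
\]
The complementary event has probability at most $C/n$, by Chebyshev's
inequality, and on it the left hand side is at most $C\sqrt n$. Taking
expectations,
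\begin{equation}\label{step1}
 \|\law(W)-\E g_\tau(Y)\|\le Cn^{-1/2}.
\end{equation}

\medskip\noindent\emph{Step 2: Lindeberg's argument.}
Take $F=Y$ in Lemma~\ref{mart}, and set
\[
 Y_k:=\E[Y\mid\cF_k],\qquad t_k:=\E T_k,\qquad v_k:=\tau+t_{k+1}+\dots+t_n\ \ge\ cn.
\]
Then $(v_0,Y_0)=(\sigma^2,\mu)$ and $(v_n,Y_n)=(\tau,Y)$. We expand once in $y$
and once in~$v$, using $\partial_vg_v=\frac12g_v''$:
\begin{align*}
 g_{v_k}(Y_k)&=g_{v_k}(Y_{k-1})+X_k\,g_{v_k}'(Y_{k-1})
   +\tfrac12X_k^2\,g_{v_k}''(Y_{k-1})+R_k,\\
 g_{v_{k-1}}(Y_{k-1})&=g_{v_k}(Y_{k-1})+\tfrac12t_k\,g_{v_k}''(Y_{k-1})+R_k'.
\end{align*}
By \eqref{gauss} and the integral form of the remainder,
$\|R_k\|\le C|X_k|^3n^{-3/2}$ and $\|R_k'\|\le Ct_k^2n^{-2}$. Subtract the two
expansions, and take expectations, conditioning first on $\cF_{k-1}$. The term
in $X_k$ vanishes and $X_k^2$ is replaced by~$T_k$. So, by \eqref{gauss} and
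Lemma~\ref{mart},
\[
 \|\E g_{v_k}(Y_k)-\E g_{v_{k-1}}(Y_{k-1})\|
 \le C\bigl(n^{-1}\E|T_k-t_k|+n^{-3/2}\bigr)\le Cn^{-3/2}.
\]
Summing over $k$ and using \eqref{step1}, we find that
\begin{equation}\label{step2}
 \|\law(W)-g_{\sigma^2}(\mu)\|\le Cn^{-1/2},
\end{equation}
which is \eqref{classical}.

\medskip\noindent\emph{Step 3: the translated Poisson distribution.}
We may assume that $\sigma^2\ge1$, since both distances are at most~$1$. Let
$s:=\lfloor\mu-\sigma^2\rfloor$ and $m:=\lfloor\mu-s\rfloor$, so that
$|m-\sigma^2|\le1$ and $m\ge\sigma^2/2$. Then $\TP(\mu,\sigma^2)$ is the law of
$s+P+P'$, where $P$ and $P'$ are independent, with distributions $\Po(m)$ and
$\Po(\mu-s-m)$. Conditioning on $P'$ and using \eqref{dml},
\[
 \|\TP(\mu,\sigma^2)-\E g_m(s+m+P')\|\le Cn^{-1/2}.
\]
Since $\E|s+m+P'-\mu|\le(\Var P')^{1/2}\le1$, inequality \eqref{lip} allows us to
replace $\E g_m(s+m+P')$ by $g_{\sigma^2}(\mu)$, at a cost of $Cn^{-1/2}$.
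Together with \eqref{step2}, this gives
$\|\law(W)-\TP(\mu,\sigma^2)\|\le Cn^{-1/2}$. The two terms of the norm yield the
total variation bound and the local bound.
\end{proof}

\section{Binomial and Poisson local bounds}\label{sec:aux}

The following is a weak form of the classical non-uniform LCLT; see
\citet[Chapter~VII, Theorem~16, with $k=3$]{Pet} or \citet[Theorem~22.1]{BR}. We
used it only for $\Bi(1,q)$ and $\Po(1)$ summands.

\begin{lemma}\label{petrov}
Let $S_m$ be the sum of $m$ independent copies of an integer valued random
variable~$\zeta$ that has mean $a$, variance $b$ and a finite third moment, and
satisfies $\Prob[\zeta=0]\,\Prob[\zeta=1]>0$. There is a constant $C$, depending
only on $\law(\zeta)$, such that
\[
 \bigl|\Prob[S_m=j]-\varphi_{mb}(j-ma)\bigr|
 \le\frac Cm\Bigl\{1+\frac{(j-ma)^2}{m}\Bigr\}^{-1}
 \qquad\text{for all }m\ge1\text{ and }j\in\Z.
\]
\end{lemma}

\end{document}
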